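\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exms}[theorem]{Examples}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\dfn}[1]{{\bfseries\itshape #1}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\an}[1]{\widehat{#1}}
\newcommand{\Set}{\mathbf{Set}}

\title{The first-order logic of propositions as types\\
has no finite axiomatization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

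\begin{abstract}
We study the first-order sentences with equality which are provable in
dependent type theory when propositions are read as types. We show
that no finite set of schemata axiomatizes them. This holds for
extensional type theory, and also for intensional and univalent type
theories with function extensionality. We derive it from a theorem on
doctrines: no first-order sentence characterizes those which embed into
the weak subobjects of a locally cartesian closed category. We also
prove that type theory is conservative over a first-order theory with
spare predicate symbols exactly when that theory has decidable equality.
\end{abstract}

{\bf MSC 2020}: 03G30 03B38 03B20 03B55 18C50

{\bf Keywords:} doctrine, weak subobject, exact completion,
propositions as types

\section{Introduction}

The exact completion of a category \citep{CV} adds quotients for the
equivalence relations of one particular logic, the doctrine of weak
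subobjects. \citet{MR} showed that the construction can be applied to
any elementary doctrine, and that the exact completion is recovered
when the doctrine is that of weak subobjects. The extra generality
matters for foundations. On a category of types, weak subobjects give
the logic of propositions as types of \citet{ML84}, whereas a general
doctrine carries only the rules of intuitionistic logic. So one would
like to know precisely what separates the two: which first-order laws
does one accept by reading propositions as types?

Without equality there are no new laws, by a theorem of \citet{Tait}.
\citet{AB} proved a completeness theorem of the same kind for
extensional type theory and a fragment of first-order logic. With
equality, completeness fails in general. Type theory has choice
functions, these respect equality, and so it proves
\begin{equation}\label{smor}
\forall x\exists y\,R(x,y)\to\forall x,x'\,\exists y,y'\,
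\bigl(R(x,y)\wedge R(x',y')\wedge(x=x'\to y=y')\bigr),
\end{equation}
which is not intuitionistically valid. The phenomenon was found for
Skolem functions by \citet{Mints72} and \citet{Osswald}, and the
first-order consequences of a Skolem function were axiomatized by
\citet{Smorynski}; see \citet{Mints12} for (\ref{smor}) and its
history. More recent work treats conservativity over arithmetic
\citep{OvdB} and the homotopical reading of first-order formulae
\citep{Helfer}. As far as we know, it has remained unsettled whether
finitely many principles like (\ref{smor}) account for all the
first-order theorems of type theory.

In the present paper we prove that they do not, for any of the usual
type theories with function extensionality (\ref{mainlogic}). The
result persists if variables may be replaced by lists of variables, and
if one is granted, in addition, every law of weak subobjects on
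categories with finite limits and disjoint stable sums. It follows from
a stronger statement. The doctrines which embed into the weak
subobjects of a locally cartesian closed category form an elementary
class, but that class is not finitely axiomatizable (\ref{maindoc}).

The plan of the proof is the one used by \citet{Monk} for cylindric
algebras: we exhibit doctrines with no representation whose ultraproduct
has one. After fixing the notions we need, we build the doctrines from
chains of finite sets. Next we represent the ultraproduct in a
Grothendieck topos, which is the main step. Finally we show that
decidable equality is exactly what makes type theory conservative
(\ref{cons}), and we compare the logics we have met.

\section{Doctrines}

We use doctrines in the sense of \citet{Lawvere}, with the notation of
\citet{MR}. In particular $P_f$ is reindexing along $f$, and $\delta_A$
is the equality predicate in $P(A\times A)$.

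\begin{definition}
A \dfn{first-order doctrine} is an elementary doctrine
$P:\cat C\op\to\mathbf{InfSL}$ on a category with finite products such
that
\begin{enumerate}
\item the fibres are Heyting algebras and reindexing preserves their
structure;
\item reindexing along a projection has adjoints $\exists$ and
$\forall$ which satisfy the Beck--Chevalley condition.
\end{enumerate}
An \dfn{embedding} $(F,b):P\to P'$ consists of a functor $F$ between the
bases which preserves finite products, and a natural family
$b_A:P(A)\to P'(FA)$ which preserves the Heyting operations, the
quantifiers and equality, and reflects the order.
\end{definition}

\begin{exms}
(a) The Lindenbaum--Tarski algebras of a many-sorted intuitionistic
theory with equality form a first-order doctrine. So do the subobjects
in a topos.

\noindent(b) For a category $\cat C$ with finite limits, the doctrine
$\Psi_{\cat C}$ of \dfn{weak subobjects} assigns to $S$ the poset
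reflection of $\cat C/S$. We call two objects over $S$
\dfn{equivalent} if there are arrows over $S$ between them in both
directions. If $\cat C$ is locally cartesian closed and has finite
coproducts, then $\Psi_{\cat C}$ is first-order. Its operations
$\wedge,\vee,\to,\exists,\forall$ are induced by products, coproducts
and exponentials in the slices and by $\Sigma$ and $\Pi$. Equality is
the diagonal.
\end{exms}

\begin{definition}
A first-order doctrine is \dfn{representable} if it embeds into
$\Psi_{\cat E}$ for some locally cartesian closed category $\cat E$
with disjoint finite coproducts.
\end{definition}

\begin{remark}
The doctrine $\Psi_{\cat E}$ is the restriction to $\cat E$ of the
doctrine of subobjects on the exact completion $\cat E_{\rm ex}$.
Thus a representation of $P$ exhibits it inside the logic of
$\cat E_{\rm ex}$, with the objects of its base among the projectives.
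\end{remark}

An interpretation of a signature in $P$ sends sorts to objects,
function symbols to arrows and predicate symbols to elements of the
fibres. A sentence is \dfn{valid in $P$} if it has value $\top$ under
every interpretation. Valid sentences are closed under intuitionistic
consequence, and validity is reflected by embeddings.

A small first-order doctrine is itself a structure for a classical
first-order language. That language has sorts for objects, arrows and
predicates, and symbols for composition, products, reindexing and
order. We call it the \dfn{language of doctrines}. For each $\varphi$,
the statement that $\varphi$ is valid in $P$ is a sentence of that
language. Ultraproducts of doctrines are taken with respect to it.

\section{Propositions as types}

Given a dependent type theory $\TT$, read sorts as arbitrary types,
function symbols as arbitrary functions and predicate symbols as
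arbitrary families of types. Read
$\bot,\top,\vee,\wedge,\to,\exists,\forall,=$ as
$0,1,+,\times,\to,\Sigma,\Pi$ and the identity type. We write $L(\TT)$
for the set of sentences whose type is inhabited.

\begin{definition}
A type theory $\TT$ is \dfn{standard} if
\begin{enumerate}
\item it contains the rules of intensional Martin-L\"of type theory for
the type formers above, and it proves function extensionality;
\item every sentence in $L(\TT)$ is valid in $\Psi_{\cat F}$ for every
Grothendieck topos $\cat F$.
\end{enumerate}
\end{definition}

\begin{exms}
(a) Extensional type theory is standard, since it is interpreted in
every locally cartesian closed category with finite coproducts
\citep{Seely,Hofmann}. Hence so is intensional type theory with
function extensionality, with or without uniqueness of identity proofs.
One may add natural numbers, $W$-types and, given enough inaccessible
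cardinals, universes \citep{GSS}.

\noindent(b) Given enough inaccessible cardinals, type theory with
univalent universes is standard. It has a model in every Grothendieck
$\infty$-topos \citep{Shulman}. Every Grothendieck topos consists of the
$0$-truncated objects of such an $\infty$-topos, and these objects are
closed under the type formers above.
\end{exms}

Write $\mathbb E$ for extensional type theory with the type formers
above and the axiom that the two injections into $1+1$ are distinct.
A routine argument shows that representable doctrines form an
elementary class.

\begin{prop}\label{elem}
A small first-order doctrine $P$ is representable if and only if every
sentence in $L(\mathbb E)$ is valid in $P$.
\end{prop}

\begin{proof}
Necessity follows from soundness. Conversely, extend $\mathbb E$ with
the internal language of $P$, and with a proof constant for every
sentence of that language which is true in $P$. The closed types form a
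locally cartesian closed category $\cat E$ with disjoint finite
coproducts. By equality reflection, the true equations give a functor
from the base of $P$ to $\cat E$ which preserves finite products. The
true implications show that sending a predicate to its family of types
is natural and preserves all the operations.

Suppose the family of $\alpha$ maps to that of $\beta$. The derivation
uses finitely many proof constants. Abstracting them shows that
$\sigma\to\forall x(\alpha\to\beta)$ is in $L(\mathbb E)$ for some
$\sigma$ true in $P$. Hence $\alpha\leq\beta$.
\end{proof}

The sentences which will defeat every finite axiomatization have one
sort, constants $a,b$, a unary function symbol $g$, and predicate
symbols $Q$ and $R$. Put
\[
A_0(w):=\top,\qquad
A_{n+1}(w):=Q(w)\to\exists y\,\bigl(g(y)=w\wedge A_n(y)\bigr).
\]
Let $\Theta$ be the conjunction of $a=b$, of
$\forall x,y\,(x=y\vee\neg\,x=y)$, and of
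\[
\forall w,y,y'\,\bigl(Q(w)\wedge g(y)=w\wedge g(y')=w\to y=y'\bigr).
\]
Let $\chi_n$ be the sentence
\begin{multline*}
A_n(a)\wedge A_n(b)\wedge
\forall w\,\bigl(A_n(w)\to\exists z\,R(w,z)\bigr)\\
\to\ \exists z,z'\,\bigl(R(a,z)\wedge R(b,z')\wedge(\Theta\to z=z')\bigr).
\end{multline*}

\begin{lemma}\label{chi}
Each $\chi_n$ is in $L(\TT)$ for every standard $\TT$, and it is valid
in every representable doctrine.
\end{lemma}

\begin{proof}
Let $p$, $p'$ and $h$ prove the three hypotheses. Take for $z$ and $z'$
the first components of $h(a,p)$ and $h(b,p')$. Assume $\Theta$; we
must show that $z=z'$.

The sort has decidable equality, so any two proofs of an equation are
equal \citep{Hedberg}. We claim that any two elements of $A_i(w)$ are
equal. This is clear for $i=0$. Two elements of $A_{i+1}(w)$, applied to
a proof of $Q(w)$, give two triples. Their first components are equal by
$\Theta$. The other components lie in types with at most one element, by
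Hedberg's theorem and by induction. So the triples are equal, and
function extensionality proves the claim.

Since $a=b$, it follows that $(a,p)=(b,p')$ in $\Sigma_wA_n(w)$. Hence
$z=z'$. The second assertion follows by taking $\TT=\mathbb E$.
\end{proof}

\section{Doctrines with no representation}\label{bad}

Fix $N\geq2$. Let $\cat E_N$ be the topos of functors from the chain
\[0<1<\dots<N<\infty\]
to finite sets. The elements of $X(q)$ are the \dfn{points of level
$q$} of $X$. We write $x|_r$ for the image of a point $x$ at a higher
level $r$, and call it a restriction of $x$. For $t$ in $X(\infty)$, the
\dfn{component} $X_t$ consists of the points which restrict to $t$.
Every object is the coproduct of its components. We write $X^{\geq i}$
for the subobject of points of level at least $i$, so that $1^{\geq i}$
is the functor represented by $i$. For a set $Y$, we write $Y^+$ for $Y$
with a new element $*$ added.

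Let $\cat C_N$ be the full subcategory of those $X$ in which
\begin{quote}
any two points of level $0$ in the same component have the same
restriction to level $N$.
\end{quote}
It is closed under subobjects, finite limits and finite coproducts.

Let $A$ be any object of $\cat E_N$, let $t\in A(\infty)$ and let
$v\in A_t(N)^+$. Define $A_{t,v}\subseteq A_t$ to have all the points of
positive level, and those points $x$ of level $0$ for which $x|_N=v$.
Put
\[KA:=\sum_{t,v}A_{t,v}.\]
Then $KA$ is in $\cat C_N$, and every arrow from an object of $\cat C_N$
to $A$ factors through the evident arrow $KA\to A$. For $S$ in
$\cat C_N$ and $A\to S$ in $\cat E_N$, write $|A|$ for the class of
$KA\to S$ in $\Psi_{\cat C_N}(S)$. When $A$ is in $\cat C_N$, this is
the class of $A$ itself.

\begin{lemma}\label{ops}
The doctrine $\Psi_{\cat C_N}$ is first-order. Its operations are
\begin{gather*}
\top=|S|,\qquad\bot=|0|,\qquad |A|\wedge|A'|=|A\times_SA'|,\qquad
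|A|\vee|A'|=|A+A'|,\\
(|B|\to|A|)=|A^B|\quad\text{for $B$ in $\cat C_N$}.
\end{gather*}
Reindexing, $\exists$ and $\forall$ along an arrow $f$ of $\cat C_N$ are
induced by $f^*$, $\Sigma_f$ and $\Pi_f$. Here all the constructions are
those of $\cat E_N$ and its slices.
\end{lemma}

\begin{proof}
The class of an arrow $\Gamma\to S$ of $\cat C_N$ lies below $|A|$ if
and only if that arrow factors through $A$. So each formula follows from
the corresponding universal property in $\cat E_N$, because $\cat C_N$
is closed under pullbacks and summands. The formulae also show that
stability under reindexing is inherited from $\cat E_N$.
\end{proof}

For $x:\Gamma\to S$ in $\cat C_N$, write $\Gamma\Vdash\alpha(x)$ when
the class of $x$ lies below $\alpha$. By \ref{ops}, the connectives
$\to$ and $\forall$ obey Kripke's clauses over $\cat C_N$. An
existential formula is forced at $\Gamma$ when it has a witness defined
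on $\Gamma$. A disjunction is forced when $\Gamma$ splits into two
summands which force the two disjuncts.

\begin{definition}
An object $S$ of $\cat E_N$ is \dfn{tame} if for each component there
is an integer $j$, its \dfn{index}, such that the component has no point
of level below $j$ and exactly one point of each level $\geq j+2$.
\end{definition}

We fix an index for each component of each tame object. Tame objects are
closed under finite products. They belong to $\cat C_N$, since a
component with a point of level $0$ has index at most $0$. Let $P_N$ be
the restriction of $\Psi_{\cat C_N}$ to the full subcategory of tame
objects. It is a first-order doctrine, and we may take it to be small.

\begin{prop}\label{fail}
The sentence $\chi_N$ is not valid in $P_N$. Hence $P_N$ is not
representable.
\end{prop}

\begin{proof}
For $0\leq j\leq N$, define $D_j$ as follows. It is empty at levels
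below $j$. It is $\{0,1\}$ at level $j$, and also at level $j+1$ if
$j<N$, with the identity as transition. It is a singleton at the
remaining levels. Put $D_{-1}:=1$ and interpret the sort as the tame
object
\[D:=D_{-1}+D_0+\dots+D_N.\]
For $0\leq j<N$, let $g$ send $D_{j+1}$ to $D_j$ by the unique arrow
which is the identity at level $j+1$. Let it send $D_0$ and $D_{-1}$ to
$D_{-1}$. Let $Q\subseteq D$ consist of the points of $D_j$ of level
greater than $j$, for all $j\geq0$. Let $a_j,b_j:1^{\geq j}\to D_j$ be
the arrows given by $0,1\in D_j(j)$, and put $a:=a_0$ and $b:=b_0$.

For any $y:\Gamma\to D_j$ with $j\geq0$, the pullback of $Q$ along $y$
is $\Gamma^{\geq j+1}$. So, for $0\leq j<N$, we have
$\Gamma\Vdash A_{i+1}(y)$ if and only if there is
$y':\Gamma^{\geq j+1}\to D_{j+1}$ such that $gy'=y$ on
$\Gamma^{\geq j+1}$ and $\Gamma^{\geq j+1}\Vdash A_i(y')$. The arrows
$a_j$ and $b_j$ therefore witness $1\Vdash A_N(a)\wedge A_N(b)$.

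Conversely, suppose that $\Gamma$ is in $\cat C_N$, that
$w:\Gamma\to D_0$, and that $\Gamma\Vdash A_N(w)$. We obtain arrows
$y_j:\Gamma^{\geq j}\to D_j$ with $y_0=w$ and $gy_{j+1}=y_j$ on
$\Gamma^{\geq j+1}$. For $\gamma$ of level $0$ and $j<N$, we have in
$\{0,1\}$
\[
y_j(\gamma|_j)=y_j(\gamma|_{j+1})=y_{j+1}(\gamma|_{j+1}).
\]
Thus $w(\gamma)=y_N(\gamma|_N)$. Since $\Gamma$ is in $\cat C_N$, the
arrow $w$ is constant on the points of level $0$ of each component.

Let $D^a$ be $D$ without the point of level $0$ of $b$, and let $D^b$ be
$D$ without the point of level $0$ of $a$. Interpret $R$ as the arrow
$D^a+D^b\to D\times D$ which is $w\mapsto(w,a)$ on $D^a$ and
$w\mapsto(w,g(a))$ on $D^b$. If $w:\Gamma\to D$ and
$\Gamma\Vdash A_N(w)$, then by the previous paragraph $w$ sends each
component of $\Gamma$ into $D^a$ or into $D^b$. Hence
$\Gamma\Vdash\exists z\,R(w,z)$, and all the hypotheses of $\chi_N$ are
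true.

Now $1\Vdash R(a,z)\wedge R(b,z')$ implies $z=a$ and $z'=g(a)$. Over
$1^{\geq\infty}$, forcing is classical truth in the finite set
$D(\infty)$. There $\Theta$ is true and $a\neq g(a)$. So the conclusion
of $\chi_N$ is false. The last assertion follows from \ref{chi}.
\end{proof}

\section{Representing the ultraproduct}\label{good}

Fix a non-principal ultrafilter on the integers $N\geq2$. ``Almost all''
refers to it. Let $P_\infty$ be the ultraproduct of the doctrines $P_N$.

The only obstacle to reading the predicates of $P_N$ as types of
$\cat E_N$ is that $KA\to A$ need not split. To lift a proof from $A$ to
$KA$, one has to know its value at level $N$ from data which survive at
level $\infty$. We shall attach such data to proofs. They may be omitted
on components which live only at high levels, and the threshold for
``high'' will drop by at most one at each dependent product. In the
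ultraproduct the threshold never reaches $0$.

\begin{definition}
An \dfn{$N$-world} $w$ consists of an object $\Gamma$ of $\cat E_N$
and, for each $t\in\Gamma(\infty)$, of a finite set $\Lambda_t$ with a
base point $o_t$ and a function $\lambda_t:\Gamma_t(N)\to\Lambda_t$. We
require that $\lambda_t(\gamma|_N)=o_t$ for every $\gamma\in\Gamma_t(0)$.

An arrow $w'\to w$ consists of an arrow $\sigma:\Gamma'\to\Gamma$ and of
functions $\Lambda'_t\to\Lambda_{\sigma t}$ which preserve base points
and commute with $\lambda'$ and $\lambda$.
\end{definition}

Let $\cat W$ be the ultraproduct of (small versions of) the categories
of $N$-worlds. Its objects are sequences of worlds. Its arrows are
sequences of arrows, defined for almost all $N$ and identified when they
agree for almost all $N$.

A partition of $\Gamma(\infty)$ splits a world into subworlds. We
declare an object of $\cat W$ to be covered by the $n$ subworlds given
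by any sequence of partitions into $n$ possibly empty parts, where
$n\geq0$ does not depend on $N$. These covers are stable under pullback
and composition. The sheaves are the presheaves which turn them into
products. Let $\cat F$ be the topos of sheaves.

\begin{definition}
Let $w$ be an $N$-world and let $A$ be in $\cat E_N$. An \dfn{annotated
arrow} $w\to A$ is an arrow $p:\Gamma\to A$ together with a label
$\kappa_t$ for each $t\in\Gamma(\infty)$. The label is of one of two
kinds:
\begin{enumerate}
\item a \dfn{code}, that is, a function
$\kappa_t:\Lambda_t\to A_{pt}(N)^+$ such that
$\kappa_t(\lambda_t\gamma)=p(\gamma)$ for all $\gamma\in\Gamma_t(N)$;
\item a \dfn{bound}, that is, a natural number $d$ such that $\Gamma_t$
has no point of level below $N-d$.
\end{enumerate}
The \dfn{defect} of $(p,\kappa)$ is the largest bound which occurs, or
$0$ if none occurs.
\end{definition}

Annotated arrows restrict along arrows of worlds: codes are precomposed
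and bounds are kept. Restriction does not increase the defect.

From now on $A,B,S,\dots$ denote sequences of objects, one from each
$\cat E_N$, and constructions on them are performed termwise. We
associate two sheaves with $A$. The elements of $\ov A(w)$ are sequences
of arrows $\Gamma\to A$. The elements of $\an A(w)$ are sequences of
annotated arrows $w\to A$ \emph{whose defects are bounded independently
of $N$}. In both cases sequences are taken up to agreement for almost
all $N$.

Forgetting labels gives an arrow $\an A\to\ov A$. Both constructions are
functorial in $A$, where an arrow acts on codes by composition, fixing
$*$. The functor $A\mapsto\ov A$ preserves finite limits. To define
arrows between these sheaves we shall describe an operation for a fixed
$N$, which may be assumed larger than the defects involved. The
operation must commute with restriction and keep the defects bounded.

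\begin{lemma}\label{basic}
\begin{enumerate}
\item The arrow $\an{KA}\to\an A$ has a section.
\item If $S$ is tame, then $\an S\to\ov S$ has a section.
\item Given $A\to C\leftarrow B$, the sheaves $(A\times_CB)^\wedge$ and
$\an A\times_{\ov C}\an B$ are equivalent over
$\ov A\times_{\ov C}\ov B$.
\item $\an 0\cong0$ and $(A+B)^\wedge\cong\an A+\an B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $(p,\kappa):w\to A$ of defect less than $N$, and take
$t\in\Gamma(\infty)$. If $\kappa_t$ is a code, put $v:=\kappa_t(o_t)$.
For every $\gamma\in\Gamma_t(0)$ we have
\[p(\gamma)|_N=\kappa_t(\lambda_t(\gamma|_N))=v.\]
If $\kappa_t$ is a bound, then $\Gamma_t(0)$ is empty, and we put
$v:=*$. In both cases $p$ sends $\Gamma_t$ into $A_{pt,v}$. Lift $p$ to
that summand of $KA$ and keep the label. This commutes with restriction
because arrows of worlds preserve base points.

(ii) Let $s:\Gamma\to S$, and let $j$ be the index of $S_{st}$. If
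$j\leq N-2$, then $S_{st}(N)$ is a singleton, and we label $t$ with the
constant code at its element. Otherwise $\Gamma_t$ has no point of level
below $N-1$, and we label $t$ with the bound $1$.

(iii) One direction is functoriality. For the other, pair the two
arrows. If both labels of $t$ are codes $\kappa_t$ and $\kappa'_t$, use
the code which sends $\ell$ to $(\kappa_t\ell,\kappa'_t\ell)$ when this
is a point of $A\times_CB$, and to $*$ otherwise. If at least one label
is a bound, use the largest bound among the two labels.

(iv) Only empty worlds map to $0$. The subsheaves $\an A$ and $\an B$ of
$(A+B)^\wedge$ are disjoint. They cover it, because an annotated arrow
to $A+B$ splits its world in two.
\end{proof}

To handle dependent products we need a generic argument. Let $w$ be a
world, let $s:\Gamma\to S$, and let $f:B\to S$ with $B$ in $\cat C_N$.
For $u\in B(\infty)$, let $o_u\in B_u(N)^+$ be the common restriction of
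the points of $B_u(0)$, or $*$ if there are no such points. Define a
world $w[B]$ on $\Gamma\times_SB$. Its components are indexed by the
pairs $(t,u)$ with $st=fu$, and we put
\[
\Lambda_{(t,u)}:=\Lambda_t\times B_u(N)^+,\qquad
o_{(t,u)}:=(o_t,o_u),\qquad
\lambda_{(t,u)}(\gamma,x):=(\lambda_t\gamma,x).
\]
The first projections give an arrow $w[B]\to w$. The second projections
give an annotated arrow $\beta:w[B]\to B$, all of whose labels are
codes. Both are natural in the pair $(w,s)$.

\begin{lemma}\label{pi}
Let $S$ be tame, let $f:B\to S$ with $B$ in $\cat C_N$, and let
$A\to B$. Let $H$ be the dependent product of
$\an B\times_{\ov B}\an A\to\an B$ along $\an B\to\ov S$. Then
$(\Pi_fA)^\wedge$ and $H$ are equivalent over $\ov S$.
\end{lemma}

\begin{proof}
By \ref{basic}(iii) and functoriality, evaluation gives an arrow
\[
(\Pi_fA)^\wedge\times_{\ov S}\an B\longrightarrow
(\Pi_fA\times_SB)^\wedge\longrightarrow\an A
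\]
over $\ov B$. Its transpose is an arrow $(\Pi_fA)^\wedge\to H$.

For the converse, take an element of $H(w)$ over $s\in\ov S(w)$.
Restrict it to $w[B]$ and apply it to $\beta$. This gives, naturally in
$w$, a sequence of annotated arrows $(p,\kappa):w[B]\to A$ over $B$, of
bounded defect. We shall turn $(p,\kappa)$ into an annotated arrow
$w\to\Pi_fA$ over $s$, raising the defect by at most $1$.

Once and for all, for every $N$, every $u\in B(\infty)$ and every
$i\leq N$, choose a section $e_{u,i}$ of $A\to B$ over $B_u^{\geq i}$ if
there is one.

Fix $t\in\Gamma(\infty)$ and let $j$ be the index of $S_{st}$. Let $I$
be the set of those $u$ over $st$ for which $\kappa_{(t,u)}$ is a bound.
Let $d$ be the largest of these bounds, or $0$ if $I$ is empty, and put
$i:=N-d$. There are three cases.

\emph{Case 1: $j\geq i-1$.} Since $\Gamma_t$ maps to $S_{st}$, it has no
point of level below $i-1$. On $\Gamma_t$ take the transpose of $p$,
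with the bound $d+1$.

\emph{Case 2: $j\leq i-2$, and $e_{u,i}$ does not exist for some
$u\in I$.} The component $S_{st}$ has exactly one point of each level
$\geq i$. So a point of $\Gamma_t(i)$ would give an arrow
$1^{\geq i}\to\Gamma_t$ with $1^{\geq i}\times_SB_u\cong B_u^{\geq i}$.
Then $p$ would give a section of $A\to B$ over $B_u^{\geq i}$, and there
is none. Hence $\Gamma_t$ has no point of level $i$, and so none of
lower level. Again take the transpose of $p$, with the bound $d+1$.

\emph{Case 3: $j\leq i-2$, and $e_{u,i}$ exists for all $u\in I$.} For
$u\in I$, the component $\Gamma_t\times_SB_u$ has no point of level
below $i$, so it projects into $B_u^{\geq i}$. On that component,
\emph{replace} $p$ by the composite of the projection with $e_{u,i}$.
Replace its label by the code which sends $(\ell,x)$ to $e_{u,i}(x)$ and
$(\ell,*)$ to $*$. Call the result $(p',\kappa')$. It is still an arrow
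over $B$, and now every $\kappa'_{(t,u)}$ is a code. On $\Gamma_t$ take
the transpose $\tilde p$ of $p'$.

It remains to give a code for $\tilde p$. As $j\leq N-2$, the component
$S_{st}$ has a single point of level $N$. A point of $\Pi_fA$ over that
point is a section of $A\to B$ over $\sum_{fu=st}B_u^{\geq N}$. Such a
section is a compatible pair of functions, one at level $N$ and one at
level $\infty$. For $\ell\in\Lambda_t$, consider the pair of functions
\[
x\mapsto\kappa'_{(t,u)}(\ell,x)\quad(x\in B_u(N)),\qquad\qquad
u\mapsto p'(t,u).
\]
Let $\tilde\kappa_t(\ell)$ be this pair if it is a section, and $*$
otherwise. When it is a section, it lies in the component of
$\tilde p(t)$. If $\ell=\lambda_t\gamma$, then
$\kappa'_{(t,u)}(\ell,x)=p'(\gamma,x)$, so the pair is
$\tilde p(\gamma)$. Thus $\tilde\kappa_t$ is a code.

Finally consider an arrow of worlds $\sigma:w_1\to w$ and a component
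$t_1$ with $\sigma t_1=t$. The labels of the components $(t_1,u)$ of
$w_1[B]$ are the restrictions of the labels $\kappa_{(t,u)}$. So $j$,
$I$ and $d$ are the same for $t_1$ as for $t$. Hence the same case
applies, with the same sections $e_{u,i}$, and the formulae in each case
commute with restriction. We have defined an arrow
$H\to(\Pi_fA)^\wedge$ over $\ov S$.
\end{proof}

Discarding a given proof in favour of one that depends only on
first-order data, as in Case 3, is reminiscent of the canonical
realizers in the proof of the theorem of \citet{Goodman}.

\begin{theorem}\label{rep}
The doctrine $P_\infty$ embeds into $\Psi_{\cat F}$.
\end{theorem}

\begin{proof}
On the base take $S\mapsto\ov S$, which preserves finite products. For
$A\to S$, let $b_S|A|$ be the class of $\an A\to\ov S$.

If $|A|\leq|A'|$, there is an arrow $KA\to A'$ over $S$ for almost all
$N$. Then \ref{basic}(i) gives $\an A\to\an{KA}\to\an{A'}$ over $\ov S$.
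So $b_S$ is well defined and monotone.

Conversely, suppose there is an arrow $\an A\to\an{A'}$ over $\ov S$. We
may assume that $A$ is in $\cat C_N$. Form the world $1[A]$ from the
terminal world and the arrow $A\to1$. It carries the annotated identity
$\beta\in\an A(1[A])$. The image of $\beta$ gives an arrow $A\to A'$
over $S$ for almost all $N$. So $b_S$ reflects the order.

We now go through the operations listed in \ref{ops}.

Truth and equality are preserved by \ref{basic}(ii). Meets are preserved
by \ref{basic}(iii), and finite joins by \ref{basic}(iv). For an arrow
$S'\to S$ between tame objects, \ref{basic}(ii) and (iii) show that
$(S'\times_SA)^\wedge$ is equivalent to $\ov{S'}\times_{\ov S}\an A$
over $\ov{S'}$. So $b$ is natural. It preserves $\exists$, which is
composition on both sides.

For $\forall$ along a projection $f:B=S\times S'\to S$, apply \ref{pi}.
Since $B$ is tame, $\an B\to\ov B$ has a section. Precomposition with
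this arrow and with its section shows that $H$ is equivalent to
$\Pi_{\ov f}\an A$.

For an implication $|B|\to|A'|$, choose $B$ in $\cat C_N$ and apply
\ref{pi} to $A:=B\times_SA'$. Then $\Pi_fA$ is the exponential $A'^B$
over $S$. By \ref{basic}(iii), $H$ is equivalent to the exponential of
$\an{A'}$ by $\an B$ over $\ov S$.
\end{proof}

\begin{theorem}\label{maindoc}
Suppose that a sentence in the language of doctrines holds in every
small doctrine which embeds into the weak subobjects of a Grothendieck
topos. Then it holds in $P_N$ for all sufficiently large $N$. In
particular, the elementary class of representable doctrines is not
finitely axiomatizable.
\end{theorem}

\begin{proof}
If the sentence fails in infinitely many $P_N$, choose the ultrafilter
to contain the set of those $N$. By \L o\'s's theorem the sentence fails
in $P_\infty$, against \ref{rep}. The second assertion follows from
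\ref{elem} and \ref{fail}.
\end{proof}

An \dfn{instance} of a sentence is obtained by substituting lists of
sorts for sorts, lists of terms for function symbols and formulae for
predicate symbols, and then taking the universal closure. The
substituted expressions may contain further free variables. A category
is \dfn{lextensive} if it has finite limits and disjoint,
pullback-stable finite coproducts.

\begin{theorem}\label{mainlogic}
Let $\TT$ be a standard type theory and let $\Phi$ be a finite subset of
$L(\TT)$. For all sufficiently large $N$, the sentence
$\chi_N\in L(\TT)$ is not derivable from the instances of $\Phi$ in
intuitionistic logic with equality.

This remains so if one adds as axioms all the sentences valid in every
first-order doctrine $\Psi_{\cat C}$ with $\cat C$ lextensive.
\end{theorem}

\begin{proof}
For $\varphi$ in $\Phi$, form $\varphi^+$ by giving every symbol an
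additional argument $u$ of a new sort, and quantifying $u$ universally
at the front. Slices of Grothendieck toposes are Grothendieck toposes,
so $\varphi^+$ is valid in the weak subobjects of each of them. By
\ref{maindoc}, all the $\varphi^+$ are valid in $P_N$ for large $N$.

Every instance of $\varphi$ is then valid in $P_N$: interpret the new
sort as the product of the sorts of the further free variables. The
additional axioms are valid in $P_N$ because $\cat C_N$ is lextensive.
But $\chi_N$ is not valid in $P_N$, by \ref{fail}, while it belongs to
$L(\TT)$ by \ref{chi}.
\end{proof}

\begin{remark}
Function symbols are not essential. In $\chi_N$ one may quantify $a$ and
$b$, and replace $g$ by a binary predicate which is assumed to be total
and single-valued. The new sentence is still in $L(\TT)$, and it still
fails in $P_N$.
\end{remark}

\section{Decidable equality}

A first-order doctrine has \dfn{decidable equality} if
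$\delta_A\vee\neg\delta_A=\top$ for all $A$. In that case the
difficulties above disappear. The reason is the same as for Skolem
functions: witnesses can be chosen node by node along a Kripke tree
\citep[compare][]{Mints12}.

We use Kripke's completeness theorem in the following form. Every small
first-order doctrine embeds into the doctrine of subobjects of $\Set^F$,
for a poset $F$ in which the predecessors of each element form a finite
chain. This is Joyal's embedding into a functor category $\Set^{\cat K}$
\citep[Chapter~6]{MakkaiReyes}, followed by the unravelling of $\cat K$
into finite paths.

\begin{theorem}\label{dec}
A small first-order doctrine with decidable equality embeds into the
weak subobjects of a presheaf topos.
\end{theorem}

\begin{proof}
Embed the doctrine into the subobjects of $\Set^F$ as above. Let $X$ be
the image of an object of the base. Since equality is decidable, the
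transition maps of $X$ are injective. So in a subobject $U$ of $X$,
every element comes from a unique element at a least node. Hence $U$ is
a coproduct of representable functors, and it is projective.

Now regard each subobject as a weak subobject. This preserves and
reflects the order. It preserves reindexing, $\top$, $\bot$, $\wedge$,
$\to$, $\forall$ and equality, since the corresponding operations on
slices send monomorphisms to monomorphisms. It preserves $\vee$ and
$\exists$, because the epimorphisms $U+V\to U\cup V$ and
$U\to\exists U$ have projective codomains and therefore split.
\end{proof}

For the converse statements consider the sentence
\begin{multline}\label{tag}
\forall x\,(Q_0(x)\vee Q_1(x))\to\\
\forall x,x'\,\bigl((Q_0(x)\wedge Q_0(x'))\vee(Q_1(x)\wedge Q_1(x'))
\vee\neg\,x=x'\bigr).
\end{multline}
It is provable as soon as the injections into a sum are distinct. Apply
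the hypothesis to $x$ and to $x'$; if the two results lie in different
summands, then $x=x'$ is refuted.

Recall from \citet{MR} that a comprehension of a predicate is an arrow
which is universal among those along which the predicate becomes true.
The next proof is a form of Diaconescu's argument.

\begin{cor}
A small first-order doctrine $P$ with comprehensions is representable if
and only if it has decidable equality.
\end{cor}

\begin{proof}
One direction is \ref{dec}. For the other, let
$m:X\to A\times A\times A$ be a comprehension of $x=a\vee x=b$ in the
variables $(a,b,x)$. Let $Q_0$ and $Q_1$ be the reindexings of the two
disjuncts along $m$, so that $Q_0\vee Q_1=\top$. The arrows
$(a,b)\mapsto(a,b,a)$ and $(a,b)\mapsto(a,b,b)$ factor through $m$ as
$s_0,s_1:A\times A\to X$.

By uniqueness of factorizations, $s_0$ and $s_1$ agree on the diagonal.
So $a=b$ entails $s_0(a,b)=s_1(a,b)$. Moreover each of $Q_0(s_1(a,b))$
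and $Q_1(s_0(a,b))$ entails $a=b$. Applying (\ref{tag}) to $s_0(a,b)$
and $s_1(a,b)$ gives $a=b\vee\neg\,a=b$.
\end{proof}

Say that $\TT$ is \dfn{conservative} over an intuitionistic theory $T$
if $T$ proves $\varphi$ whenever $\sigma\to\varphi$ is in $L(\TT)$ for a
conjunction $\sigma$ of axioms of $T$.

\begin{theorem}\label{cons}
Let $\TT$ be a standard type theory and let $T$ be an intuitionistic
first-order theory.
\begin{enumerate}
\item If $T$ proves that equality is decidable on every sort, then $\TT$
is conservative over $T$.
\item The converse holds if $\TT$ proves that the injections into a sum
are distinct, and the signature has, on each sort, two unary predicate
symbols which do not occur in the axioms of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply \ref{dec} to the Lindenbaum--Tarski doctrine of $T$.

(ii) Suppose that decidability is not provable on some sort. Then $T$
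has a rooted Kripke model with elements $x,x'$ which are distinct at the
root and become equal at a later node. Interpret the two spare symbols
$Q_0,Q_1$ as follows. At the root, $Q_1$ holds only of $x'$, and $Q_0$
holds of all other elements. At later nodes both hold of everything. The
root forces the hypothesis of (\ref{tag}), but none of the three
disjuncts for $x,x'$. So $T$ does not prove (\ref{tag}).
\end{proof}

\section{Comparing some logics}

A sentence without equality which is not intuitionistically provable has
a Kripke countermodel whose transition maps are inclusions. Identity is
decidable in such a model. So \ref{cons}(i) gives the theorem of
\citet{Tait} for every standard type theory: on sentences without
equality, $L(\TT)$ is intuitionistic logic.

With equality, $L(\TT)$ is not the logic of any class of Kripke frames,
provided that $\TT$ proves (\ref{tag}). Here a frame is a poset with a
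functor of individuals, whose transition maps may identify elements. By
the proof of \ref{cons}(ii), a frame which validates (\ref{tag}) has
decidable equality. Yet decidability of equality is not in $L(\TT)$,
since it fails in the weak subobjects of $\Set^{\to}$ for the object
$2\to1$.

The doctrines $P_N$ also show where the infinitely many principles come
from. They are restrictions of doctrines of weak subobjects, so they lie
inside the logic of exact completions. In them every true formula
$\forall x\exists y\,R(x,y)$ has a choice function, and (\ref{smor}) is
valid. What the categories $\cat C_N$ lack is extensionality of
dependent products: $K\Pi_fA$ has only the weak universal property.
Thus, by the second part of \ref{mainlogic}, the gap between weak and
extensional dependent products is visible in first-order logic, and no
finite set of schemata closes it.

For the same reason, our proof does not apply to intensional type theory
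without function extensionality, and we do not know whether its
first-order logic is finitely axiomatizable. Nor have we given an
infinite axiomatization of $L(\mathbb E)$ more explicit than the
enumeration of its proofs. In particular, we do not claim that the
sentences $\chi_n$ suffice.

\end{document}
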